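# Positive eigenfunctions and the Martin compactification of the Heckman–Opdam Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every root system and every positive multiplicity function, we classify the nonnegative eigenfunctions of the Heckman–Opdam Laplacian. The minimal ones are the Weyl translates of Opdam's functions $G_\lambda$ with $\lambda$ dominant. We also determine the whole Martin compactification, including its non-minimal points, for every eigenvalue that admits positive solutions. In particular, Schapira's theorem on bounded harmonic functions, proved for $k\ge 1/2$, holds for all $k>0$.

## 1. Introduction

Let $R$ be a crystallographic root system, possibly non-reduced, spanning a Euclidean space $\mathfrak a$ of dimension $n\ge1$. We use the following notation:

- $\alpha(x)=\langle\alpha,x\rangle$, $s_\alpha$ is the reflection in $\alpha$, and $W$ is the Weyl group. "Invariant" means $W$-invariant.
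- $R^+$ is a positive system with open chamber $\mathfrak a_+$, and $x^+$ is the point of $Wx$ in $\overline{\mathfrak a_+}$.
- $k:R\to(0,\infty)$ is invariant, and $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$.

The Heckman–Opdam Laplacian is
$$
\mathcal Lf=Lf-\sum_{\alpha>0}\frac{k_\alpha|\alpha|^2}{4\sinh^2(\alpha/2)}(f-f\circ s_\alpha),\qquad
L=\Delta+\sum_{\alpha>0}k_\alpha\coth(\alpha/2)\,\partial_\alpha .
$$
It is symmetric for $dm=\prod_{\alpha>0}|2\sinh(\alpha(x)/2)|^{2k_\alpha}dx$. Let $P_t=e^{t\mathcal L}$, with kernel $p_t(x,y)$ and Markov process $X_t$. Put $\mathcal A=\mathcal L+|\rho|^2$.

Opdam's function $G_\lambda$ is the analytic solution of $T_\xi G_\lambda=\lambda(\xi)G_\lambda$, $G_\lambda(0)=1$, where
$$
T_\xi f=\partial_\xi f+\sum_{\alpha>0}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha}}(f-f\circ s_\alpha)-\rho(\xi)f .
$$
We write
$$
G_{w,\lambda}(x)=G_\lambda(w^{-1}x),\qquad F_\lambda=\frac1{|W|}\sum_wG_{w,\lambda},\qquad \Sigma_r=\{\lambda\in\overline{\mathfrak a_+}:|\lambda|=r\}.
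$$

### Previous results

Schapira [S3] proved that, **if $k\ge1/2$**, the bounded harmonic functions form a space of dimension $|W|$, and the invariant ones are constant. He expected $k>0$ to suffice, but his coupling requires that the process avoid the walls. He also asked for the coefficients relating the basis $(G_{w\rho})_w$ to the probabilities of ending in the various chambers. I know of no later extension of this theorem, either to $k<1/2$ or to unbounded positive solutions.

On Riemannian symmetric spaces, the positive eigenfunctions were classified by Karpelevich [K]. The Martin compactification was determined by Guivarc'h, Ji and Taylor [GJT], using estimates of Anker and Ji [AJ]. For $\mathcal L$, these results cover only invariant functions and the geometric values of $k$. For general $k$, sharp heat kernel bounds are known when one point is the origin [S2], and for the invariant kernel in rank one [P].

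### New results

All three theorems hold for every $R$ and every $k>0$.

**Theorem A (positive eigenfunctions).** *Let $r\ge0$. The nonnegative $C^2$ solutions of $\mathcal Au=r^2u$ on $\mathfrak a$ are exactly the functions*
$$
u=\sum_{w\in W}\int_{\Sigma_r}G_{w,\lambda}\,d\mu_w(\lambda),\tag{1}
$$
*with $\mu_w$ finite positive measures. The measures are unique. Thus the minimal Martin boundary is $W\times\Sigma_r$. For $E<0$, the equation $\mathcal Au=Eu$ has no nonzero nonnegative solution.*

Harmonic functions correspond to $r=|\rho|$. For bounded functions, we show that $\mathcal Lu=0$ is equivalent to the definition in [S3]: $u$ is measurable and $P_tu=u$ for all $t$.

**Theorem B (bounded harmonic functions).** *The functions $H_w=G_{w,\rho}/|W|$, $w\in W$, form a basis of the bounded harmonic functions. The invariant bounded harmonic functions are constant. Almost surely $X_t$ eventually stays in one chamber $w_\infty\mathfrak a_+$, and*
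$$\mathbb P_x(w_\infty=w)=H_w(x).$$

Formula (14) below expresses each $G_{v\rho}$ in this basis, which answers Schapira's question.

For a set $I$ of simple roots, let $\mathfrak a_I=\operatorname{span}I$ and $R_I=R\cap\mathfrak a_I$, with Weyl group $W_I$. A superscript $I$ denotes objects attached to $R_I$, viewed as a non-spanning root system in $\mathfrak a$. For $b\in\mathfrak a_I$, define a probability on $W_I$ by
$$\pi^I_b(w)=\frac{G^I_0(w^{-1}b)}{|W_I|\,F^I_0(b)} .$$
The Green and Martin kernels are
$$g(x,y)=\int_0^\infty e^{(|\rho|^2-r^2)t}p_t(x,y)\,dt,\qquad K(x,y)=\frac{g(x,y)}{g(0,y)}.$$
We use the version of $g$ that is smooth on $\{y\notin Wx\}$; see §5.

**Theorem C (Martin compactification).** *Let $r\ge0$.*

*(i) Let $y_j\in\overline{\mathfrak a_+}$ satisfy $|y_j|\to\infty$ and $ry_j/|y_j|\to\lambda$. Suppose that $\alpha(y_j)\to\alpha(b)$ for $\alpha\in I$, where $b\in\mathfrak a_I$, and that $\alpha(y_j)\to\infty$ for the other simple roots. Then, for $v\in W$,*
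$$K(\cdot,vy_j)\longrightarrow\sum_{w\in W_I}\pi^I_b(w)\,G_{vw,\lambda}$$
*locally uniformly, with all derivatives.*

*(ii) For an arbitrary sequence with $|y_j|\to\infty$, the functions $K(\cdot,y_j)$ converge if and only if $ry_j/|y_j|$ converges and $\alpha(y_j)$ converges in $[-\infty,\infty]$ for every root $\alpha$. In particular, the Martin compactification does not depend on $k$.*

The proof uses no coupling. We first classify invariant positive solutions, for $R$ and all the $R_I$, by an extreme point argument in the manner of Choquet–Deny and Karpelevich. As in [GJT], such a classification turns two-sided Green estimates into exact limits. Here estimates are available only for $g(0,y)$. The identity $T_{\xi,x}g=T^*_{\xi,y}g$ transfers the resulting information to the full kernel $K(x,y)$.

## 2. Quoted facts

Let $(e_i)$ be an orthonormal basis and $T_i=T_{e_i}$. Let $R_0^+$ be the set of indivisible positive roots, and $d=|R_0^+|$.

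**Cherednik operators** [O, S2]. The $T_\xi$ commute, $\mathcal A=\sum T_i^2$, and $q(T)$ commutes with $W$ for every invariant polynomial $q$. We can write $T_\xi=S_\xi-\Lambda_\xi$, where
$$
S_\xi=\partial_\xi+\tfrac12\sum_{\alpha>0}k_\alpha\alpha(\xi)\coth(\alpha/2)(1-s_\alpha),\qquad \Lambda_\xi=\tfrac12\sum_{\alpha>0}k_\alpha\alpha(\xi)s_\alpha .
$$
The operator $S_\xi$ is skew-symmetric for $m$ and equivariant: $S_\xi(f\circ w)=(S_{w\xi}f)\circ w$. So the formal adjoint of $T_\xi$ is
$$
T^*_\xi=-S_\xi-\Lambda_\xi=-\partial_\xi+\sum_{\alpha>0}\frac{k_\alpha\alpha(\xi)}{1-e^{\alpha}}(1-s_\alpha)-\rho(\xi).\tag{2}
$$
This is the conjugate of $T_\xi$ by $x\mapsto-x$, and $\sum (T_i^*)^2=\mathcal A$.

**Eigenfunctions** [O], [S2, §3]. The function $G_\lambda(x)$ is analytic in $(\lambda,x)$, and positive for $\lambda\in\mathfrak a$. We have $F_{w\lambda}=F_\lambda$, and $|F_{i\zeta}|\le F_0$ for $\zeta\in\mathfrak a$. For dominant $\lambda$,
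$$
F_\lambda(x)\le e^{\lambda(x^+)}F_0(x),\qquad F_0(x)\asymp e^{-\rho(x^+)}\prod_{\alpha\in R_0^+}(1+\alpha(x^+)),\tag{3}
$$
$$
\nabla F_\lambda=\frac1{|W|}\sum_w G_{w,\lambda}\;w(\lambda-\rho).\tag{4}
$$

We also need lower bounds. For $x\in\mathfrak a_+$ and $\xi\in\overline{\mathfrak a_+}$, the defining equation and positivity give
$$\partial_\xi\log G_\lambda(x)\ge(\lambda-\rho)(\xi)-\sum_{\alpha>0}\frac{k_\alpha\alpha(\xi)}{e^{\alpha(x)}-1}.$$
Integrate from a fixed $x_0\in\mathfrak a_+$, and note that $\nabla\log F_\lambda$ is bounded by (4). Uniformly in $\lambda\in\Sigma_r$, we get
$$
G_\lambda(x)\ge c\,e^{(\lambda-\rho)(x)}\ \ (x\in x_0+\overline{\mathfrak a_+}),\qquad F_\lambda(x)\ge c\,e^{(\lambda-\rho)(x^+)}\ \ (x\in\mathfrak a).\tag{5}
$$
These facts extend to non-spanning root systems, where $G_\lambda$ acquires an exponential factor in the directions orthogonal to the roots.

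**Heat kernel** [S2, §5], [S1, §2]. Our time parameter differs from Schapira's by a factor $2$. The semigroup $P_t$ is Feller and conservative, and commutes with $W$. Its generator extends $\mathcal L$ on a Schwartz space containing $C_c^\infty$ and the Gaussians. The kernel
$$p_t(x,y)=\int_{\mathfrak a} e^{-t(|\zeta|^2+|\rho|^2)}G_{i\zeta}(x)G_{i\zeta}(-y)\,d\nu(\zeta)$$
is smooth, symmetric and nonnegative; here $\nu$ is the Plancherel measure. In particular,
$$T_{\xi,x}\,p_t=T^*_{\xi,y}\,p_t.\tag{6}$$
For invariant Schwartz functions $\phi$,
$$
P_t\phi(x)=\int_{\mathfrak a} e^{-t(|\zeta|^2+|\rho|^2)}\hat\phi(\zeta)F_{i\zeta}(x)\,d\nu'(\zeta),\qquad\hat\phi(\zeta)=\int\phi(y)F_{i\zeta}(-y)\,dm(y),\tag{7}
$$
where $\nu'$ is a positive measure of full support and polynomial growth. Finally, [S2, Theorem 5.2] states that, for all $t>0$ and $y\in\mathfrak a$,
$$
p_t(0,y)\asymp t^{-\frac n2-d}e^{-|\rho|^2t-\frac{|y|^2}{4t}}F_0(y)\prod_{\alpha\in R_0^+}\Big(1+\frac{1+\alpha(y^+)}t\Big)^{k_\alpha+k_{2\alpha}-1},\tag{8}
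$$
with $k_{2\alpha}=0$ if $2\alpha\notin R$.

**Rational Dunkl operators** [D, J, R]. The operators
$$D_\xi=\partial_\xi+\sum_{\alpha>0}k_\alpha\frac{\alpha(\xi)}{\alpha}(1-s_\alpha)$$
commute and are equivariant. They are skew-symmetric for the weight $\omega=\prod_{\alpha>0}|\alpha|^{2k_\alpha}$. The Dunkl transform is an automorphism of the usual Schwartz space, is unitary on $L^2(\omega)$, and turns $D_\xi$ into multiplication by $i\langle\xi,\zeta\rangle$. The $x$-derivatives of order $N$ of its kernel are $O(|\zeta|^N)$. For a nonzero real homogeneous polynomial $q$, one has $(q(D)q)(0)>0$.

## 3. Local estimates

In §§3–4, $R$ need not span $\mathfrak a$. Fix $r\ge0$. A *solution* is a smooth real function satisfying $\mathcal Au=r^2u$ on an invariant open set. The operators $T_\xi$, $T_\xi^*$ and $W$ preserve solutions. Convergence in $C^\infty$ is always local.

Call $(a_j)$ an *$I$-sequence* if $a_j\perp I$ and $\alpha(a_j)\to+\infty$ for all $\alpha\in R^+\setminus R_I$. Every sequence in $\overline{\mathfrak a_+}$ has a subsequence of the form $a_j+b_j$, where $(a_j)$ is an $I$-sequence and $b_j$ converges in $\mathfrak a_I$. To see this, make each simple root converge in $[0,\infty]$ and project orthogonally onto $\mathfrak a_I$.

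**Lemma 1.** *(a) Let $\Omega$ be open and invariant, $E\in\mathbb R$, and $u\in L^1_{\rm loc}(\Omega,m)$. If $(\mathcal A-E)u$ is smooth in the weak sense, then $u$ has a smooth version.*

*(b) Put $B_x=\bigcup_wB(wx,1)$. For every $N$ and every polynomial $p$, there is $C$, independent of $x$, such that all solutions on $B_x$ satisfy*
$$|\nabla^Nu(x)|+|p(T)u(x)|+|p(T^*)u(x)|\le C\sup_{B_x}|u|.$$

*Proof.* Say that an operator has order $0$ if it has the form $\sum_wa_ww$, with smooth, possibly matrix-valued, coefficients. Say it has order $1$ if it has the form $M_0+\sum M_iD_i$, with all $M_i$ of order $0$. We have the Leibniz rule
$$D_\xi(af)=aD_\xi f+(\partial_\xi a)f+\sum_{\alpha>0}k_\alpha\alpha(\xi)\frac{a-a\circ s_\alpha}{\alpha}\,f\circ s_\alpha .$$
It shows that $D_iM$ has order $1$ when $M$ has order $0$. Hence adjoints of operators of order $1$ have order $1$.

For $l\in\mathbb Z$, let $\mathcal H^l$ be the Sobolev space defined by the Dunkl transform with multiplier $(1+|\zeta|^2)^{l/2}$. Put $\Delta_D=\sum D_i^2$. Then $(1-\Delta_D)^{-1}$ maps $\mathcal H^{l-1}$ onto $\mathcal H^{l+1}$. For some $N_0$, we have $L^1(\omega)\subset \mathcal H^{-N_0}$ and $\mathcal H^{N+N_0}\subset C^N_b$. Multiplication by a $C_c^\infty$ function is bounded on every $\mathcal H^l$, by the Leibniz rule and duality.

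Suppose $U\in L^1_{\rm loc}(\Omega,\omega)$ and $(\Delta_D+M)U=\phi$ weakly, with $M$ of order $1$ and $\phi$ smooth. Let $\chi,\chi'\in C_c^\infty(\Omega)$ be invariant, with $\chi'=1$ near $\operatorname{supp}\chi$. Then $(1-\Delta_D)(\chi U)=M'(\chi'U)-\chi\phi$, where $M'$ has order $1$ and compactly supported coefficients. So
$$\|\chi U\|_{\mathcal H^{l+1}}\le C\|\chi'U\|_{\mathcal H^l}+\|\chi\phi\|_{\mathcal H^{l-1}}.$$
Iterating from $l=-N_0$ shows that $U$ is smooth. If $\phi=0$, it also bounds each local $C^N$ norm of $U$ by $C\sup_\Omega|U|$. This constant is uniform when the coefficients of $M$ range over a bounded subset of $C^\infty(\Omega)$.

The function $(1-e^{-t})^{-1}-t^{-1}$ is smooth and bounded on $\mathbb R$, with all its derivatives. Therefore
$$T_\xi-D_\xi\ \text{ has order }0,\text{ with coefficients in }C_b^\infty(\mathfrak a).\tag{9}$$
Thus $\mathcal A-E=\Delta_D+M$ with $M$ of order $1$. Also $dm=\vartheta\,\omega\,dx$, with $\vartheta$ smooth, positive and invariant. The weak equation in (a) says that $(\Delta_D+M^*)(\vartheta u)$ is smooth. This proves (a).

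For (b), the bound for $T^*$ follows from that for $T$ by $x\mapsto-x$. Suppose the remaining bound fails along points $x_j$ and solutions $u_j$, with $|u_j|\le1$ on $B_{x_j}$. We may assume $x_j^+=a_j+b_j$ as above, with $b_j\to b$. On $\Omega=W_I\cdot B(b,\frac12)$, for large $j$, define
$$U_j(z)=\big(u_j(w(a_j+z))\big)_{w\in W}.$$
In these coordinates $W$ permutes the components, and $1/\alpha(a_j+z)$ is bounded in $C^\infty(\Omega)$ for $\alpha\notin R_I$. By (9), $T_\xi$ becomes $\operatorname{diag}(D^I_{w^{-1}\xi})$ plus a matrix function that is bounded in $C^\infty(\Omega)$ uniformly in $j$.

Hence $(\Delta_{D^I}+M_j)U_j=0$, where the $M_j$ have order $1$ for $R_I$ and coefficients bounded in $C^\infty(\Omega)$. So $(U_j)$ is bounded in $C^\infty(\Omega)$. This bounds $\nabla^Nu_j(x_j)$ and $p(T)u_j(x_j)$, a contradiction. ∎

By (a), $C^2$ solutions are smooth. We will use the following observation twice. If $f$ is smooth and invariant, then $\partial_\alpha f$ vanishes on the wall $\alpha=0$, and $\coth(\alpha/2)\partial_\alpha f$ extends smoothly, with value $2|\alpha|^{-2}\partial_\alpha^2f$ on that wall. In particular, $\|Lf\|_\infty\le C\|f\|_{C^2}$, and $Lf\le0$ at every local maximum.

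**Lemma 2 (Harnack inequality).** *There is $C$, independent of $x$, such that $|\nabla h(x)|\le Ch(x)$ for every invariant solution $h\ge0$ on $\bigcup_wB(wx,2)$.*

*Proof.* We follow Cheng and Yau [CY]. By adding a small multiple of $F_\lambda$, $\lambda\in\Sigma_r$, we may assume $h>0$. Put $f=\log h$ and $Z=|\nabla f|^2$, so that $Lf=r^2-|\rho|^2-Z$. Off the walls,
$$
\tfrac12LZ=\Gamma-\langle\nabla f,\nabla Z\rangle,\qquad \Gamma=\|\nabla^2f\|^2+\sum_{\alpha>0}\frac{k_\alpha(\partial_\alpha f)^2}{2\sinh^2(\alpha/2)} .
$$
Since $\coth^2=1+\sinh^{-2}$, we have $(Lf)^2\le C(\Gamma+Z)$. Hence
$$LZ\ge cZ^2-C-2\langle\nabla f,\nabla Z\rangle,$$
and by continuity this also holds on the walls.

Fix $0\le\chi\in C_c^\infty(B(0,1))$ with $\chi(0)=1$, and put $\eta(y)=(\sum_w\chi(wy-x))^2$. Then $\eta$ is invariant and $\eta(x)\ge1$. Uniformly in $x$, we have $\eta+|L\eta|\le C$ and $|\nabla\eta|^2\le C\eta$. At a positive maximum of $Y=\eta Z$, we have $\eta\nabla Z=-Z\nabla\eta$, so
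$$0\ge\eta\,LY\ge cY^2-C(1+Y+Y^{3/2}).$$
Thus $Z(x)\le\max Y\le C$. ∎

Any solution $u\ge0$ satisfies $u\le\sum_wu\circ w$. Lemmas 1 and 2 therefore give a **compactness principle**: a sequence of nonnegative solutions on balls about $0$ exhausting $\mathfrak a$, all equal to $1$ at $0$, has a subsequence converging in $C^\infty$.

**Lemma 3.** *Let $u_1,u_2\ge0$ be solutions on $\mathfrak a$. If $p(T)u_1(0)=p(T)u_2(0)$ for all polynomials $p$, then $u_1=u_2$.*

*Proof.* Put $u=u_1-u_2$ and $h=\sum_w(u_1+u_2)\circ w$. By Lemmas 1 and 2, there is $A\ge1$ such that every solution $f$ with $|f|\le h$ satisfies $|T_if|\le Ah$. So $|T_Ju|\le A^{l}h$ for each product $T_J$ of $l$ operators $T_i$.

Fix a regular $x$. As in [J], consider $N_f(t)=\sum_wf(twx)^2$. For $0<t\le1$,
$$
N_f'(t)=2\sum_wf(twx)(D_{wx}f)(twx)-\frac1t\sum_{w,\,\alpha>0}k_\alpha\big(f(twx)-f(ts_\alpha wx)\big)^2 .
$$
By (9), $N_f'\le C(N_f+\sum_iN_{T_if})$, with $C$ independent of $f$. The function
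$$M(t)=\sum_{l\ge0}(2A^2)^{-l}\max_{|J|=l}N_{T_Ju}(t)$$
is bounded on $[0,1]$. Since every $N_{T_Ju}(0)$ vanishes, $M(t)\le C\int_0^tM$. By Gronwall's lemma $M=0$. So $u$ vanishes at all regular points, hence everywhere. ∎

**Lemma 4.** *Let $h>0$ be an invariant solution outside a ball. Let $(a_j)$ be an $I$-sequence with $|a_j|\to\infty$, and put $\sigma=\rho-\rho^I$. There are a subsequence and a positive $W_I$-invariant solution $\tilde h$ of $\mathcal A^I\tilde h=r^2\tilde h$ on $\mathfrak a$ such that, for every polynomial $p$,*
$$\frac{(p(T^*)h)(a_j+z)}{h(a_j)}\longrightarrow e^{-\sigma(z)}\,p(T^{I*})\tilde h(z)\quad\text{in }C^\infty.$$

*Proof.* By Lemmas 1 and 2, for each $p$ and $w$ the functions $z\mapsto(p(T^*)h)(w(a_j+z))/h(a_j)$ are bounded in $C^\infty$. Choose a subsequence along which $h(a_j+\cdot)/h(a_j)$ converges, and call the limit $e^{-\sigma}\tilde h$. It is positive by Lemma 2. Since $W_I$ fixes $a_j$ and $\sigma$, the function $\tilde h$ is $W_I$-invariant.

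In (2), the coefficient $(1-e^{\alpha(a_j+z)})^{-1}$ tends to $0$ in $C^\infty$ for $\alpha\in R^+\setminus R_I$. The remaining terms form the operator
$$T^{I*}_\xi-\sigma(\xi)=e^{-\sigma}\,T_\xi^{I*}\,e^{\sigma}.$$
The convergence follows by induction on $\deg p$. Taking $p=|\cdot|^2$ gives the equation for $\tilde h$. ∎

## 4. Invariant positive solutions

**Proposition 5.** *Every invariant solution $u\ge0$ on $\mathfrak a$ equals $\int_{\Sigma_r}F_\mu\,d\tau(\mu)$ for some finite positive measure $\tau$.*

*Proof.* By Lemma 2, either $u=0$ or $u>0$. The invariant positive solutions with $u(0)=1$ form a compact convex subset of $C^\infty(\mathfrak a)$. So do the integrals of $F_\mu$ against probability measures on $\Sigma_r$. By the Krein–Milman theorem, it suffices to show that each extreme point $u$ of the first set is some $F_\mu$ with $\mu\in\Sigma_r$.

*Step 1: $u$ is a joint eigenfunction.* Let $q$ be a real invariant polynomial. Then $q(T)u$ is an invariant solution, and $|q(T)u|\le Cu$ by Lemmas 1 and 2. The functions $2Cu\pm q(T)u$ are positive and sum to $4Cu$. By extremality, $q(T)u$ is a multiple of $u$. Every character of the algebra of invariant polynomials is evaluation at a point. So there is $\mu\in\mathfrak a_{\mathbb C}$ with $q(T)u=q(\mu)u$ for all invariant $q$.

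*Step 2: $\mu$ is real.* Apply Lemma 4 to $u(-x)$ with $I=\varnothing$. We obtain $\tilde h>0$ with $q(-\partial)\tilde h=q(\mu)\tilde h$ for all invariant $q$. The polynomial $\prod_w(t-\langle w\xi,\zeta\rangle)$ has coefficients invariant in $\zeta$, and vanishes at $t=\langle\xi,\zeta\rangle$. Therefore
$$\prod_w\big(\partial_\xi+\langle w\xi,\mu\rangle\big)\tilde h=0.$$
If $\mu$ is not real, choose $\xi$ such that no $\langle w\xi,\mu\rangle$ is real. Then $\tilde h(t\xi)$ is a positive exponential polynomial with no real exponent. Its leading term as $t\to\infty$ is $t^le^{at}$ times a nonzero real trigonometric polynomial of mean zero. Such a polynomial has negative lower limit, a contradiction. So $\mu$ is real, and we may take $\mu\in\Sigma_r$.

*Step 3: $u=F_\mu$.* Put $f=u-F_\mu$, so that $f(0)=0$. Suppose the Taylor series of $f$ at $0$ is nonzero, and let $q$ be its lowest homogeneous term. This polynomial is invariant, and (9) gives
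$$0=q(\mu)f(0)=q(T)f(0)=(q(D)q)(0)>0.$$
Hence $f$ vanishes to infinite order at $0$, and Lemma 3 gives $f=0$. ∎

## 5. Limits of the Martin kernel

From now on $R$ spans $\mathfrak a$.

### The Green kernel

Let $\phi\in C_c^\infty$. Then $|\phi|\le Cp_1(\cdot,0)$. By (8), and since $n/2+d\ge3/2$, we have locally uniformly in $x$
$$|P_t\phi(x)|\le Cp_{t+1}(x,0)\le Ce^{-|\rho|^2t}(1+t)^{-3/2}.$$
So $g$ is locally integrable, and $\mathcal G\phi=\int g(\cdot,y)\phi(y)\,dm(y)$ is continuous. Integrating the $t$-derivative of $e^{(|\rho|^2-r^2)t}P_t\phi$ gives $\mathcal G(r^2-\mathcal A)\phi=\phi$. By symmetry and Lemma 1(a), $\mathcal G\phi$ is smooth and $(r^2-\mathcal A)\mathcal G\phi=\phi$.

On $\{y\notin Wx\}$ we have, weakly, $\mathcal A_xg=\mathcal A_yg=r^2g$. Lemma 1(a), applied to the root system $R\times R$, shows that $g$ has a smooth version there. Since each $\mathcal G\phi$ is continuous, for every fixed $x$ this version agrees with the defining integral for almost every $y$. It satisfies $g(wx,wy)=g(x,y)$. Integrating (6) weakly in $t$ and iterating gives
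$$p(T_x)\,g=p(T_y^*)\,g\quad\text{for all polynomials }p.\tag{10}$$

Put $g_0=g(0,\cdot)$. We claim that, for $|y|\ge1$,
$$
g_0(y)\asymp|y|^{-\kappa}e^{-r|y|}F_0(y),\qquad
\kappa=\begin{cases}\frac{n-1}2+d,&r>0,\\ n+2d-2,&r=0.\end{cases}\tag{11}
$$
The product in (8) lies between constant multiples of $(1+|y|/t)^{-N}$ and $(1+|y|/t)^{N}$, for some $N$. For $r>0$, substitute $t=|y|s$. The resulting bounds for $g_0/F_0$ are multiples of
$$|y|^{1-\frac n2-d}\int_0^\infty s^{-\frac n2-d}(1+1/s)^{\pm N}e^{-|y|(r^2s+1/(4s))}\,ds,$$
and Laplace's method gives (11). For $r=0$, substitute $t=|y|^2s$. The bounds are then multiples of
$$|y|^{2-n-2d}\int_0^\infty s^{-\frac n2-d}(1+1/s)^{\pm N}e^{-1/(4s)}\,ds,$$
and these integrals converge. Note that $\kappa>0$ in both cases.

### Proof of Theorem C(i)

Since $K(x,vy)=K(v^{-1}x,y)$, we may take $v=e$. Write $y_j=a_j+b_j$, with $(a_j)$ an $I$-sequence and $b_j\to b$. Then $ra_j/|a_j|\to\lambda$, so $\lambda\perp I$. By the compactness principle, it suffices to identify an arbitrary subsequential limit $K_\infty$ of $K(\cdot,y_j)$.

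*Step 1: the limit of $g_0$ near $y_j$.* Apply Lemma 4 to $g_0$, obtaining $\tilde h$ with $\tilde h(0)=1$. Call $z\in\mathfrak a$ *$I$-dominant* if $\alpha(z)\ge0$ for all $\alpha\in I$. For such $z$, the point $a_j+z$ is dominant for large $j$. So (3) and (11) give
$$\tilde h(z)\le C(1+|z|)^de^{-(\lambda+\rho^I)(z)}.$$
By Proposition 5 for $R_I$, we have $\tilde h=\int F^I_\mu\,d\tau(\mu)$, where $\tau$ is a probability on the $I$-dominant vectors of length $r$. By (5) for $R_I$,
$$\int e^{\langle\mu+\lambda,z\rangle}d\tau(\mu)\le C(1+|z|)^d\qquad(z\ \ I\text{-dominant}).$$
If $\operatorname{supp}\tau$ contained some $\mu_0\ne-\lambda$, the left side would grow exponentially along the $I$-dominant ray $z=t(\mu_0+\lambda)$. Hence
$$\tilde h=F^I_{-\lambda}=e^{-\lambda}F_0^I.$$

*Step 2: the derivatives of $K_\infty$ at $0$.* By (10) and Lemma 4, for every polynomial $p$,
$$
p(T)K_\infty(0)=\lim_j\frac{p(T^*)g_0(y_j)}{g_0(y_j)}=\frac{\big(p(\lambda+T^{I*})F_0^I\big)(b)}{F_0^I(b)}.\tag{12}
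$$

*Step 3: identification.* Put
$$Q(x,z)=\sum_{w\in W_I}G_\lambda(wx)\,G_0^I(wz).$$
We claim that
$$T_{\xi,x}Q=\big(\lambda(\xi)+T^{I*}_{\xi,z}\big)Q.\tag{13}$$
The operator $S'_\xi=T_\xi+\Lambda^I_\xi$ is $W_I$-equivariant, because $W_I$ permutes $R^+\setminus R_I$. The eigenvalue equations read
$$S'_\xi G_\lambda=(\lambda(\xi)+\Lambda_\xi^I)G_\lambda,\qquad S^I_\xi G^I_0=\Lambda^I_\xi G_0^I.$$
Since $W_I$ fixes $\lambda$, we obtain
$$
\big(S'_{\xi,x}+S^I_{\xi,z}-\lambda(\xi)\big)Q=\frac12\sum_{\alpha\in R_I^+}k_\alpha\sum_{w\in W_I}\alpha(w\xi)\Big[G_\lambda(s_\alpha wx)G^I_0(wz)+G_\lambda(wx)G_0^I(s_\alpha wz)\Big].
$$
The substitution $w\mapsto s_\alpha w$ changes the sign of the inner sum, so that sum is zero. Moreover $Q(s_\alpha x,z)=Q(x,s_\alpha z)$ for $\alpha\in R_I$, so $\Lambda^I_{\xi,x}Q=\Lambda^I_{\xi,z}Q$. As $T^{I*}_\xi=-S^I_\xi-\Lambda_\xi^I$, this proves (13).

Now $Q(0,z)=|W_I|F_0^I(z)$. By (13), the positive solution
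$$\frac{Q(\cdot,b)}{Q(0,b)}=\sum_{w\in W_I}\pi_b^I(w)G_{w,\lambda}$$
has the values (12) under every $p(T)$ at $0$. By Lemma 3 it equals $K_\infty$. ∎

## 6. Proofs of Theorems A and B

The next lemma covers singular $\lambda$ as well as regular $\lambda$. For $\lambda=0$, the triangular system in its proof appears in [S2, §3].

**Lemma 6.** *Let $\lambda\in\overline{\mathfrak a_+}$, $\xi\in\mathfrak a_+$ and $w\ne e$. Then $G_\lambda(tw\xi)/G_\lambda(t\xi)\to0$ as $t\to\infty$. If $\lambda$ is regular, the convergence is locally uniform in $\xi$. For every dominant $\lambda$, the functions $G_{w,\lambda}$, $w\in W$, are linearly independent.*

*Proof.* For $w\in W$ and $t\ge1$, put
$$\Psi_w(t)=e^{t(\rho-\lambda)(\xi)}G_\lambda(tw\xi),\qquad \delta_w=\lambda(\xi-w\xi)\ge0.$$
By (3), the $\Psi_w$ grow at most polynomially. By (5), $\Psi_e\ge c>0$. We have $\sum_{\alpha>0}k_\alpha\alpha(w\xi)_+=\rho(\xi)+\rho(w\xi)$. So the equation for $T_{w\xi}G_\lambda$ at the point $tw\xi$ becomes
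$$
\Psi_w'=-\delta_w\Psi_w+\sum_{\alpha>0,\ \alpha(w\xi)>0}k_\alpha\alpha(w\xi)\,\Psi_{s_\alpha w}+O(e^{-\varepsilon t})
$$
for some $\varepsilon>0$. In this sum, $s_\alpha w$ is longer than $w$, and $\delta_{s_\alpha w}\ge\delta_w$.

By downward induction on length, each $\Psi_w$ is a polynomial $\Pi_w$ plus an exponentially small error. If $\delta_w>0$, then $\Pi_w=0$. If $\delta_w=0$, then
$$\Pi_w'=\sum_{\alpha>0,\ \alpha(w\xi)>0}k_\alpha\alpha(w\xi)\,\Pi_{s_\alpha w}.$$
Each nonzero $\Pi_w$ has positive leading coefficient, and $\Pi_e\ne0$.

Suppose $w\ne e$ and $\Pi_w\ne0$. Choose $\alpha>0$ with $\alpha(w\xi)<0$. Then $w'=s_\alpha w$ is shorter than $w$, and $\delta_{w'}=0$. Since $k_\alpha>0$, the last equation gives $\deg\Pi_{w'}>\deg\Pi_w$. Iterating, $\deg\Pi_e>\deg\Pi_w$. This proves the limit.

If $\lambda$ is regular, then $\delta_w>0$ for all $w\ne e$, and the estimates above are locally uniform in $\xi$. Finally, for every dominant $\lambda$, the matrix $\big(G_{w,\lambda}(tv\xi)/G_\lambda(t\xi)\big)_{v,w}$ tends to the identity. This gives linear independence. ∎

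### Proof of Theorem A

Every function (1) is a nonnegative solution.

*Existence.* Let $\mathcal C$ be the cone of functions (1), and let $\mathcal C_1$ consist of those of total mass $1$. Give $C(\mathfrak a)$ the weak topology of the pairing $(u,\phi)=\int u\phi\,dm$ with $C_c^\infty$. The set $\mathcal C_1$ is compact. For a fixed nonzero test function $\phi_0\ge0$, the functional $(\cdot,\phi_0)$ has a positive lower bound on $\mathcal C_1$. So $\mathcal C$ is closed.

Suppose a solution $u\ge0$ is not in $\mathcal C$. By the Hahn–Banach theorem, there is $\phi\in C_c^\infty$ with $(u,\phi)<0$ and $(\cdot,\phi)\ge0$ on $\mathcal C$. After adding a small multiple of $\phi_0$, we may assume $(\cdot,\phi)\ge c>0$ on $\mathcal C_1$.

By Theorem C(i), every sequence $K(\cdot,y_j)$ with $|y_j|\to\infty$ has a subsequence converging to an element of $\mathcal C_1$. So $f=\mathcal G\phi$ satisfies, for large $|y|$,
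$$f(y)=g_0(y)\,(K(\cdot,y),\phi)\asymp g_0(y).$$
Fix $h=F_\lambda$ with $\lambda\in\Sigma_r$. Then $f/h\to0$ at infinity. For $r=0$ this follows from (11). For $r>0$ it follows from (3), (5) and (11), because $\lambda(y^+)\ge0$.

Choose $t_0$ such that $\phi=0$ and $f>0$ on $\{|y|\ge t_0\}$. Choose $\varepsilon>0$ such that $f/h>2\varepsilon$ on $\{t_0\le|y|\le t_0+1\}$. Let $\Phi$ be smooth and convex, with $\Phi(s)=0$ for $s\le\varepsilon/2$ and $\Phi(s)=s-\varepsilon$ for $s\ge2\varepsilon$. Define
$$\psi=f-\varepsilon h\ \text{ on }\{|y|<t_0+1\},\qquad\psi=h\,\Phi(f/h)\ \text{ on }\{|y|>t_0\}.$$
The two definitions agree on the overlap, and $\psi\in C_c^\infty$.

Since $h$ is invariant,
$$h^{-1}(\mathcal A-r^2)h=\mathcal L+2\langle\nabla\log h,\nabla\rangle=:\mathcal L^h.$$
Convexity gives $\mathcal L^h\Phi(f/h)\ge\Phi'(f/h)\,\mathcal L^h(f/h)=0$ on $\{|y|>t_0\}$. Hence $(r^2-\mathcal A)\psi\le\phi$ everywhere, and
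$$0=(u,(r^2-\mathcal A)\psi)\le(u,\phi)<0.$$
This contradiction proves existence.

*Uniqueness.* Suppose that signed measures $\mu_w$ represent $0$ in (1). Applying $q(T)$, with $q$ invariant, gives
$$\sum_w\int q(\lambda)\,G_{w,\lambda}(x)\,d\mu_w(\lambda)=0\qquad(x\in\mathfrak a).$$
Invariant polynomials separate the points of $\Sigma_r$, so they are dense in $C(\Sigma_r)$. Write $\mu_w=c_w\tau$, with $\tau=\sum_w|\mu_w|$. Using a countable dense set of points $x$, we get $\sum_wc_w(\lambda)G_{w,\lambda}=0$ for $\tau$-almost every $\lambda$. By Lemma 6, all $\mu_w$ vanish. It follows that the normalized minimal solutions are exactly the $G_{w,\lambda}$.

*Negative eigenvalues.* Let $u\ge0$ satisfy $\mathcal Au=Eu$ with $E<0$. Then $\cosh(\sqrt{-E}\,t)\sum_wu(wx)$ is an invariant nonnegative solution on $\mathfrak a\oplus\mathbb R$, with $r=0$. By Proposition 5 it is a multiple of $F_0(x)$, hence independent of $t$. So $u=0$. ∎

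### Proof of Theorem B

We first compare the two notions of harmonicity. Let $u$ be bounded and measurable, with $P_tu=u$ for all $t$. By Scheffé's lemma, $u$ is continuous. For $\phi\in C_c^\infty$,
$$0=(u,P_t\phi-\phi)=\int_0^t(u,P_s\mathcal L\phi)\,ds=t\,(u,\mathcal L\phi).$$
By Lemma 1(a), $u$ is smooth and $\mathcal Lu=0$.

Conversely, a bounded solution of $\mathcal Lu=0$ has bounded gradient, by Lemma 1(b). Let $\chi_j(x)=\chi(x/j)$, with $\chi$ a radial cutoff equal to $1$ near $0$. Then $\mathcal L(\chi_ju)=uL\chi_j+2\langle\nabla\chi_j,\nabla u\rangle$ tends to $0$ uniformly. Hence $P_tu=u$.

Since $T_\xi1=-\rho(\xi)$, we have $G_{-\rho}=1$. As $-\rho\in W\rho$, it follows that $\sum_wH_w=F_\rho=1$. So the $H_w$ are bounded, and they are linearly independent by Lemma 6.

Let $u$ be harmonic with $0\le u\le1$. By uniqueness in Theorem A, the measures representing $u$ and $1-u$ add up to those representing $1$. These are concentrated at $\lambda=\rho$. So $u$, and therefore every bounded harmonic function, is a combination of the $H_w$. If it is invariant, its coefficients are equal, and it is constant.

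The law of large numbers in [S1, §4], valid for all $k>0$, gives $X_t^+/t\to2\rho$ almost surely. Since $\rho$ is regular, Lemma 6 gives
$$H_w(X_t)-\mathbf 1\{X_t\in w\mathfrak a_+\}\to0\quad\text{almost surely}.$$
The bounded martingales $H_w(X_t)$ converge, so the indicators are eventually constant. Taking expectations gives $\mathbb P_x(w_\infty=w)=H_w(x)$. ∎

**The change of basis.** Let $s$ be the reflection in a simple root $\beta$, and put $c_\beta=k_\beta+2k_{2\beta}$. From $T_\xi=S_\xi-\Lambda_\xi$ one gets the Hecke relation $T_\xi s=sT_{s\xi}-c_\beta\,\beta(\xi)$. If $a=\langle\mu,\beta^\vee\rangle>0$, this relation and the uniqueness of $G_{s\mu}$ give the standard intertwining formula [O]
$$G_{s\mu}=\frac{as+c_\beta}{a+c_\beta}\,G_\mu .$$
Let $v=s_l\cdots s_1$ be a reduced expression, with $s_i=s_{\beta_i}$. Put $a_i=\langle s_{i-1}\cdots s_1\rho,\beta_i^\vee\rangle>0$. Then
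$$
G_{v\rho}=|W|\sum_w\gamma_{v,w}H_w,\quad\text{where}\quad
\sum_w\gamma_{v,w}\,w=\frac{a_ls_l+c_{\beta_l}}{a_l+c_{\beta_l}}\cdots\frac{a_1s_1+c_{\beta_1}}{a_1+c_{\beta_1}}\ \text{ in }\mathbb R[W].\tag{14}
$$

## 7. Separation of boundary points

To finish, we must show that $\pi_b^I$ determines $b$. We deduce this from the following result, proved by the envelope method of Alvarez, Lasry and Lions [ALL].

**Proposition 7.** *The function $\log F_0$ is strictly concave on $\mathfrak a$.*

*Proof.* Let $\phi=e^{-|x|^2}$ and $f(t,\cdot)=\log P_t\phi$. This function is invariant, and $\partial_tf=Lf+|\nabla f|^2$ for $t>0$. For $0<a<\frac14<a'$, (8) gives $c\,p_a(0,\cdot)\le\phi\le Cp_{a'}(0,\cdot)$. Applying $P_t$ and using (8) again, we get
$$f(t,x)=-\frac{|x|^2}{1+4t}+o(|x|^2)\qquad(|x|\to\infty),$$
uniformly on each interval $[0,t_1]$. The concave envelope
$$\bar f(t,z)=\inf_{\zeta}\sup_x\big(f(t,x)+\langle\zeta,z-x\rangle\big)$$
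has the same asymptotics. It is upper semicontinuous, because the inner supremum is continuous in $(t,z)$.

Fix $0<\theta<1$ and $\varepsilon>0$. Then $\bar f-\theta f-\varepsilon t$ attains its maximum over $[0,t_1]\times\mathfrak a$, at a point $(t,z)$. Suppose $t>0$, and omit $t$ from the notation.

Since $f$ decays superlinearly, there is a convex combination $z=\sum\tau_ix_i$, with $\tau_i>0$, such that $\bar f(z)=\sum\tau_if(x_i)$. Let $\ell$ be a supporting affine function of $\bar f$ at $z$, with gradient $\zeta$. Then $f\le\ell$, with equality at each $x_i$. So $\nabla f(x_i)=\zeta$ and $\nabla^2f(x_i)\le0$. The function
$$(t',y)\mapsto\sum\tau_if(t',x_i+y)-\theta f(t',z+y)-\varepsilon t'$$
is maximal at $(t,0)$. Therefore
$$
\zeta=\theta\nabla f(z),\qquad\sum\tau_i\nabla^2f(x_i)\le\theta\nabla^2f(z),\qquad\sum\tau_i\partial_tf(x_i)-\theta\partial_tf(z)\ge\varepsilon.\tag{15}
$$

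Let $E_\alpha$ be the smooth extension of $\coth(\alpha/2)\partial_\alpha f$. We claim that
$$\sum\tau_iE_\alpha(x_i)\le\theta E_\alpha(z).\tag{16}$$
Invariance gives $\ell(x_i)=f(s_\alpha x_i)\le\ell(s_\alpha x_i)$, that is, $\alpha(\zeta)\alpha(x_i)\le0$.

Suppose $\alpha(\zeta)\ne0$. Then no $x_i$ lies on the wall $\alpha=0$, and all $\alpha(x_i)$ have sign opposite to $\alpha(\zeta)$. On that half-line, $s\mapsto\alpha(\zeta)\coth(s/2)$ is concave, which gives (16).

Suppose $\alpha(\zeta)=0$. Then $E_\alpha(x_i)\le0$ for all $i$, and there are three cases.

- If $\alpha(z)\ne0$, then $E_\alpha(z)=0$.
- If all $x_i$ lie on the wall, (16) follows from the Hessian inequality in (15).
- Otherwise $\alpha(z)=0$ and the $\alpha(x_i)$ take both signs. We also have $f=\ell$ at the points $s_\alpha x_i$. So $\bar f(z+s\alpha)=\ell(z)$ for small $|s|$. Maximality gives $\partial^2_\alpha f(z)\ge0$, so $E_\alpha(z)\ge0$.

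This proves (16). Combining (15), (16) and the equation for $f$ gives $\varepsilon\le(1-\theta^{-1})|\zeta|^2\le0$, a contradiction.

So the maximum occurs at $t=0$, where $\bar f=f\le0$. Hence $\bar f\le\theta f+\varepsilon t$. Letting $\theta\to1$ and $\varepsilon\to0$ shows that $f(t,\cdot)$ is concave.

Since $\hat\phi$ is bounded and continuous, with $\hat\phi(0)>0$, formula (7) gives $P_t\phi(x)/P_t\phi(0)\to F_0(x)$ as $t\to\infty$. So $\log F_0$ is concave. If it were affine on a segment, it would be affine on the whole line by analyticity. This is impossible, since $F_0\to0$ at infinity by (3). ∎

### Proof of Theorem C(ii)

By (4),
$$\nabla\log F_0^I(b)=-\sum_{w\in W_I}\pi_b^I(w)\,w\rho^I.$$
Proposition 7, applied to $R_I$ in $\mathfrak a_I$, therefore shows that $b\mapsto\pi^I_b$ is injective on $\mathfrak a_I$.

Every sequence tending to infinity has a subsequence $(vy_j)$ as in part (i). Attach to it the triple $(vW_I,\,vb,\,\lambda)$. It suffices to show that this triple carries exactly the same information as the limit function, and also exactly the same information as the geometric limits in (ii). Note that the coset $vW_I$ determines $I$.

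*The limit function.* We have $\pi^I_{wb}(ww')=\pi^I_b(w')$ for $w,w'\in W_I$. So the limit function depends only on the triple. Conversely, by uniqueness in Theorem A, the limit function determines its representing measure. The support of that measure is $vW_I\times\{\lambda\}$. Its weights then determine $vb$, by the injectivity just proved.

*The geometric limits.* The vectors $r\,vy_j/|y_j|$ tend to $v\lambda$. Moreover,
$$
\alpha(vy_j)\to\begin{cases}\alpha(vb),&\alpha\in vR_I,\\ \pm\infty,&\alpha\in\pm v(R^+\setminus R_I).\end{cases}
$$
These limits depend only on the triple, since $W_I$ fixes $\lambda$ and preserves $R_I$ and $R^+\setminus R_I$. Conversely, they determine the triple:

- $\lambda=(v\lambda)^+$;
- the finite limits determine $vb\in\operatorname{span}(vR_I)$;
- $vW_I$ is the set of $w\in W$ such that $w^{-1}\alpha>0$ for every root $\alpha$ with limit $+\infty$. ∎

Taking $y_j=j\lambda+\sqrt j\,\rho$ shows that every $G_{v,\lambda}$ occurs as a boundary point. By Theorem A, the boundary point in Theorem C(i) is minimal exactly when $I=\varnothing$.
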